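\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Complete minimal hypersurfaces]{Compactness and flexibility of complete minimal hypersurfaces of $\mathbb{S}^{4}$ with zero Gauss-Kronecker curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete minimal hypersurface of $\mathbb{S}^{4}$ with zero Gauss-Kronecker curvature is compact unless its second fundamental form decays exponentially along some divergent sequence. We also construct complete examples whose Gauss image is nowhere superminimal, and complete non-cylindrical examples in $\mathbb{R}^{4}$. This answers two questions of Hasanis, Savas-Halilaj and Vlachos.
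\end{abstract}

\maketitle

\section{Introduction}

Dajczer and Gromoll \cite{DG} showed that minimal hypersurfaces of $\mathbb{S}^{4}$ with vanishing Gauss-Kronecker curvature are locally governed by minimal surfaces. Let $g:V\rightarrow \mathbb{S}^{4}$ be a minimal surface with unit normal bundle $\mathcal{N}$, and let $a\geq b\geq 0$ be the semi-axes of its ellipse of curvature. If $b>0$, then the \textit{polar map} $\Psi :\mathcal{N}\rightarrow \mathbb{S}^{4}$, $\Psi (x,w)=w$, is a minimal immersion with zero Gauss-Kronecker curvature, and the squared length $S$ of its second fundamental form is positive. Every such hypersurface arises locally in this way. The compact ones were described by de Almeida and Brito \cite{AB}, and by Ramanathan \cite{R}, who allowed $S$ to have zeros.

The surface $g$ is \textit{superminimal} when $a\equiv b$. Hasanis, Savas-Halilaj and Vlachos \cite{HSV1} proved that a complete minimal hypersurface of $\mathbb{S}^{4}$ with zero Gauss-Kronecker curvature, $S>0$ and $\sup S<\infty $ is the image of the polar map of a superminimal surface, and that this image is compact if in addition $\inf S>0$. They asked whether there is a complete example with $S>0$ whose Gauss image is not superminimal. In \cite{HSV2} they obtained a cylinder theorem in $\mathbb{R}^{4}$ under the assumptions $S>0$ and $\sup S<\infty$, and asked whether completeness alone suffices there. Savas-Halilaj \cite{S} extended both classifications to the case where $S$ has zeros, keeping the upper bound. Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite{DKSV1,DKSV2} treated arbitrary codimension and replaced the upper bound by the validity of the Omori-Yau maximum principle.

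In this paper we determine what happens to each of the two assertions of \cite{HSV1} when neither an upper bound nor a maximum principle is assumed. The second assertion survives, even under a much weaker lower bound.

\begin{theorem}
Let $M^{3}$ be a connected, complete Riemannian manifold, $r$ the distance from a fixed point, and $f:M^{3}\rightarrow \mathbb{S}^{4}$ a minimal isometric immersion with zero Gauss-Kronecker curvature. Suppose that, for some constant $C_{0}>0$,
\begin{equation}\label{decay}
S\geq C_{0}e^{-6r}
\end{equation}
outside a compact set. Then $M^{3}$ is compact. If moreover $S$ has no zeros, then $f(M^{3})$ is the image of the polar map of a superminimal immersion $g:\mathbb{S}^{2}\rightarrow \mathbb{S}^{4}$ with area $12\pi $ and nowhere zero normal curvature.
\end{theorem}

In particular, $\inf S>0$ by itself forces both compactness and superminimality. The first assertion, on the other hand, fails without the upper bound, so the question in \cite{HSV1} has an affirmative answer.

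\begin{theorem}
Given $\kappa \in (0,1)$ and $\varepsilon >0$, there is a minimal immersion $g$ of an open disc into $\mathbb{S}^{4}$ which satisfies
\[
0<b<a,\qquad |b/a-\kappa |<\varepsilon
\]
at every point, and whose polar map is complete and has its image within distance $\varepsilon $ of a great circle. In particular, there are complete minimal hypersurfaces of $\mathbb{S}^{4}$ with zero Gauss-Kronecker curvature and $S>0$ whose Gauss image is nowhere superminimal.
\end{theorem}

The same construction answers the question in \cite{HSV2} in the negative.

\begin{theorem}
There is a complete minimal immersion of $\mathbb{R}^{3}$ into $\mathbb{R}^{4}$ with zero Gauss-Kronecker curvature and $S>0$, no open piece of which is part of a cylinder.
\end{theorem}

The proof of Theorem 1 uses a conformal change of metric on the Gauss image, as in \cite{HSV1}, and a minimizing ray, in the manner of Fischer-Colbrie \cite{FC}. The new ingredient is a conformal factor that yields positive curvature whether or not $g$ is superminimal. For Theorems 2 and 3 we combine the loop group method of Dorfmeister, Pedit and Wu \cite{DPW} with Nadirashvili's scheme \cite{N} for producing complete bounded minimal surfaces. That scheme rests on labyrinths, which go back to Jorge and Xavier \cite{JX}, and on the L\'{o}pez-Ros deformation \cite{LR}. See also Collin and Rosenberg \cite{CR} on negatively curved examples, and Mart\'{\i}n, Umehara and Yamada \cite{MUY} on null curves in $SL(2,\mathbb{C})$. Here the scheme has to be run in a Hilbert space of loops while a Wronskian is kept free of zeros, and we give the argument in full.

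\section{Preliminaries}

Let $g:V\rightarrow \mathbb{S}^{4}$ be a minimal surface. The shape operator $A_{w}$ in a unit normal direction $w$ has eigenvalues $\pm k(w)$, with $k(w)\geq 0$. The semi-axes $a$ and $b$ are the maximum and the minimum of $k$ on the unit normal circle. The Gaussian and normal curvatures satisfy
\[
\mathcal{K}=1-a^{2}-b^{2},\qquad |\mathcal{K}_{n}|=2ab.
\]
Suppose that $b>0$. Then $ab$ and $a+b$ are smooth, and the following identities of Tribuzy and Guadalupe \cite{TG} hold, the second one on the set where $a>b$:
\begin{equation}\label{TG}
\Delta \log (a+b)=2\mathcal{K}-2ab,\qquad \Delta \log (a-b)=2\mathcal{K}+2ab.
\end{equation}

Now let $f:M^{3}\rightarrow \mathbb{S}^{4}$ be a complete, connected, oriented minimal hypersurface with zero Gauss-Kronecker curvature, unit normal $\xi $ and shape operator $A$. Its principal curvatures are $\lambda ,0,-\lambda $, where $\lambda \geq 0$ and $S=2\lambda ^{2}$. Put $Z=\{S=0\}$ and let
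\[
\widetilde{M}=\{(x,e):x\in M^{3}\setminus Z,\ e\in \ker A_{x},\ |e|=1\}.
\]
This is a double covering of $M^{3}\setminus Z$, possibly disconnected. We lift the metric and all other objects to $\widetilde{M}$ without changing notation, and we write $e_{2}$ for the tautological unit vector field that spans $\ker A$. The integral curves of $e_{2}$, called \textit{leaves}, are geodesics that $f$ maps to great circles. They are complete, because the relative nullity foliation of a complete submanifold of a space form has complete leaves on the open set where the nullity is minimal \cite{F}. Thus the flow $\phi _{t}$ of $e_{2}$ exists for all $t$, and
\begin{equation}\label{flow}
f\circ \phi _{t}=\cos t\,f+\sin t\,df(e_{2}),\qquad \xi \circ \phi _{t}=\xi .
\end{equation}
Vectors and curves orthogonal to $e_{2}$ will be called \textit{horizontal}.

For the construction of the examples we need some more notation. The \textit{Wronskian} of a holomorphic map $\sigma =(\sigma _{1},\sigma _{2})$ into $\mathbb{C}^{2}$ is
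\[
W(\sigma )=\sigma _{1}\sigma _{2}^{\prime }-\sigma _{2}\sigma _{1}^{\prime }.
\]
Note that $\sigma \neq 0$ wherever $W(\sigma )\neq 0$. The $\sigma $\textit{-length} of a path is $\int |\sigma |^{2}|dz|$, and $\dist_{\sigma }$ is the associated distance. A \textit{loop} is a continuous function of $\mu $, $|\mu |=1$, whose values are complex $5\times 5$ matrices. We denote the operator norm of a matrix by $|\cdot |$. For loops we set
\[
\langle X,Y\rangle =\frac{1}{2\pi }\int_{|\mu |=1}\operatorname{tr}(XY^{\ast })\,|d\mu |,\qquad \Vert X\Vert ^{2}=\langle X,X\rangle ,
\]
so that $\Vert XY\Vert \leq \Vert X\Vert \max |Y|$. Let $Q:\mathbb{C}^{2}\rightarrow \mathfrak{gl}(5,\mathbb{C})$ be a homogeneous quadratic polynomial map. For $\sigma $ holomorphic on a simply connected domain containing $0$, we denote by $\Phi _{\sigma }(z)$ the loop determined by
\begin{equation}\label{ode}
d\Phi _{\sigma }=\mu \,\Phi _{\sigma }\,Q(\sigma )\,dz,\qquad \Phi _{\sigma }(0)=I.
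\end{equation}
It is holomorphic in $z$ and entire in $\mu $, and it has the form $\Phi _{\sigma }=I+\sum_{k\geq 1}\Phi _{k}(z)\mu ^{k}$.

\section{Proof Of Theorem 1}

We prepare the proof with three lemmas. The first one is Lemma 3 of \cite{HSV1}, adapted to allow zeros of $S$.

\begin{lemma}\label{quot}
The space $V$ of leaves is a smooth surface, the projection $\pi :\widetilde{M}\rightarrow V$ is a submersion, and every smooth curve in $V$ has a horizontal lift. Moreover $\xi =g\circ \pi $, where $g:V\rightarrow \mathbb{S}^{4}$ is a minimal immersion with $b>0$. The maximum and the minimum of $1/\lambda $ on a leaf are $a$ and $b$. In the metric induced by $g$ we have $|d\pi (X)|=\lambda |X|$ for horizontal $X$. If $Z\neq \emptyset $, then $\dist(\cdot ,Z)$ is $2\pi $-periodic along every leaf.
\end{lemma}

\begin{proof}
We work on one component of $\widetilde{M}$. The map $T=\phi _{2\pi }$ satisfies $f\circ T=f$, so it is an isometry. Suppose that $x$ and $T^{k}(x)$ lie in an open set on which $f$ is injective. Then $T^{k}$ is the identity near $x$, and hence on the whole component. So the group of isometries generated by $T$ acts freely and properly discontinuously. On the quotient manifold the flow induces a circle action, which is free by \eqref{flow}. This quotient is therefore a principal circle bundle over the space of leaves. Since $e_{2}$ is a geodesic unit field, its flow preserves $e_{2}^{\perp }$. This distribution is thus a connection, and horizontal lifts exist.

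By \eqref{flow}, $\xi $ descends to a map $g$. From $d\xi =-df\circ A$ we see that $g$ is an immersion with tangent plane $df(e_{2}^{\perp })$, that its normal plane is spanned by $f$ and $df(e_{2})$, and that $|d\pi (X)|=\lambda |X|$ for horizontal $X$. Along a local section of $\pi $, the map $f$ is a unit normal field of $g$. For horizontal $X$ we have $df(X)=-dg(d\pi (A^{-1}X))$, the inverse being taken on $e_{2}^{\perp }$. Hence the shape operator of $g$ in the direction $f(x)$ has eigenvalues $\pm 1/\lambda (x)$. As $x$ runs through a leaf, $f(x)$ covers the whole unit normal circle. This proves that $g$ is minimal, together with the statements about $a$ and $b$.

Finally, as $M^{3}$ is complete, $\dist(x,Z)$ is the largest $\rho $ such that all unit speed geodesics of $\widetilde{M}$ issuing from $x$ exist on $[0,\rho )$. It is therefore invariant under $T$.
\end{proof}

\begin{lemma}\label{conf}
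Let $g:V\rightarrow \mathbb{S}^{4}$ be a minimal surface with $b>0$ and induced metric $ds^{2}$. Then the function $y=\log \big((a+b)^{2}/(4ab)\big)\geq 0$ satisfies
\begin{equation}\label{y}
\Delta y\geq 2(a-b)^{2}+|\nabla y|^{2}.
\end{equation}
Let $0<\delta <1/4$ and $\varphi =(a+b)^{1-\delta }e^{-y}$. Then the curvature $\widehat{\mathcal{K}}$ of $\varphi \,ds^{2}$ satisfies
\begin{equation}\label{Khat}
\varphi \,\widehat{\mathcal{K}}\geq \delta +\tfrac{3}{4}(1-4\delta )a^{2}+\tfrac{1}{2}|\nabla y|^{2}
\end{equation}
and is bounded below by a positive constant. Here $\nabla $ and $\Delta $ refer to $ds^{2}$.
\end{lemma}

\begin{proof}
We have $y=-\log (1-P)$, where $P=(a-b)^{2}/(a+b)^{2}$ is smooth. At a zero of $P$ the function $y$ has a minimum, so \eqref{y} holds there. Elsewhere \eqref{TG} gives $\Delta \log P=8ab$, and so $\Delta P\geq 8abP$. Therefore
\[
\Delta y=\frac{\Delta P}{1-P}+|\nabla y|^{2}\geq \frac{8abP}{1-P}+|\nabla y|^{2}=2(a-b)^{2}+|\nabla y|^{2}.
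\]
Using \eqref{TG} once more, we find
\begin{align*}
\varphi \,\widehat{\mathcal{K}}&=\mathcal{K}-\tfrac{1}{2}\Delta \log \varphi =\delta \mathcal{K}+(1-\delta )ab+\tfrac{1}{2}\Delta y \\
&\geq \delta +(a^{2}-ab+b^{2})-\delta (a^{2}+ab+b^{2})+\tfrac{1}{2}|\nabla y|^{2}.
\end{align*}
This gives \eqref{Khat}, because $a^{2}-ab+b^{2}\geq \frac{3}{4}a^{2}$ and $b\leq a$. The last assertion follows from \eqref{Khat} and $\varphi \leq (2a)^{1-\delta }\leq 1+4a^{2}$.
\end{proof}

\begin{lemma}\label{ray}
Let $V$ be a Riemannian surface, not necessarily complete or connected, with curvature $\widehat{\mathcal{K}}\geq k_{0}>0$. Let $E\subset V^{\prime }\subset V$, where $E$ is compact, $V^{\prime }$ is closed and non-compact, $V^{\prime }\setminus E$ is open, and every point of $V^{\prime }$ can be joined to $E$ by a curve. Then there is a unit speed geodesic $\gamma :[0,\ell )\rightarrow V$, with $\ell <\infty $, which lies in $V^{\prime }\setminus E$ for $s>0$, has no limit as $s\rightarrow \ell $, and satisfies
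\begin{equation}\label{hardy}
\int_{0}^{s}\widehat{\mathcal{K}}^{1/2}\circ \gamma \leq \frac{1}{2}\log \frac{\ell }{\ell -s}+C
\end{equation}
for some constant $C$ and all $s<\ell $.
\end{lemma}

\begin{proof}
Exhaust $V$ by an increasing sequence of relatively compact open sets $U_{n}\supset E$. The set $V^{\prime }\setminus E$ is open and closed in $V\setminus E$. So a curve from $E$ to $V^{\prime }\setminus U_{n}$ stays in $V^{\prime }$ after its last visit to $E$, and it has a subarc which joins these two sets within the compact set $V^{\prime }\cap \overline{U}_{n}$. Hence there is a shortest curve $\gamma _{n}:[0,\ell _{n}]\rightarrow V^{\prime }$ from $E$ to $V^{\prime }\setminus U_{n}$. It is a unit speed geodesic with $\dist(\gamma _{n}(s),E)=s$. The lengths $\ell _{n}$ are non-decreasing, and $\ell _{n}\leq \pi /\sqrt{k_{0}}$ by the second variation formula. Let $\ell $ be their limit.

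After passing to a subsequence, $\gamma _{n}^{\prime }(0)$ converges to the initial vector of a geodesic $\gamma $. For $n\geq m$ we have $\gamma _{n}([0,\ell _{m}))\subset U_{m}$. Thus $\gamma $ exists on $[0,\ell )$, lies in $V^{\prime }$, and satisfies $\dist(\gamma (s),E)=s$. If $\gamma $ had a limit at $\ell $, it would extend past $\ell $, and $\gamma _{n}(\ell _{n})$ would converge. This is impossible, since $\gamma _{n}(\ell _{n})\notin U_{n}$.

As $\gamma $ is minimizing, $\int \widehat{\mathcal{K}}\psi ^{2}\,ds\leq \int (\psi ^{\prime })^{2}\,ds$ for every Lipschitz function $\psi $ that vanishes at $0$ and near $\ell $. Put $u=\log (\ell /(\ell -s))$, $h(u)=(\ell -s)\widehat{\mathcal{K}}^{1/2}(\gamma (s))$ and $\psi =(\ell -s)^{1/2}\chi (u)$. The inequality becomes
\[
\int h^{2}\chi ^{2}\,du\leq \int \big(\chi ^{\prime }-\tfrac{1}{2}\chi \big)^{2}\,du=\int \big((\chi ^{\prime })^{2}+\tfrac{1}{4}\chi ^{2}\big)\,du.
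\]
Take $\chi =1$ on $[1,u_{1}]$, decreasing linearly to zero on the two adjacent unit intervals. Then $\int_{1}^{u_{1}}h^{2}\,du\leq 2+(u_{1}+1)/4$. Since $h\leq h^{2}+1/4$, we get $\int_{1}^{u_{1}}h\,du\leq 2+u_{1}/2$. This implies \eqref{hardy}, because $h\,du=\widehat{\mathcal{K}}^{1/2}\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Condition \eqref{decay} passes to the oriented double covering, so we may assume that $M^{3}$ is oriented. Fix $\delta \in (0,1/4)$ so small that
\[
\beta :=\left( \frac{3(1+\delta )^{2}}{1-4\delta }+\frac{1}{2}\right) ^{1/2}<2,
\]
and give the surface $V$ of Lemma \ref{quot} the metric $\varphi \,ds^{2}$ of Lemma \ref{conf}.

We first treat the case where $Z=\emptyset $ and $V$ is compact. Let $M_{0}$ be a component of $\widetilde{M}$ and put $V_{0}=\pi (M_{0})$. The frames $(f,df(e_{2}))$ orient the normal bundle of $g$, so $V_{0}$ is orientable. Since $\widehat{\mathcal{K}}>0$, it is a sphere. Integration of \eqref{y} gives $a\equiv b$. Thus $g$ is superminimal and $|\mathcal{K}_{n}|=1-\mathcal{K}$. Integration of the first identity in \eqref{TG} gives $\int_{V_{0}}|\mathcal{K}_{n}|=8\pi $. Hence $g|_{V_{0}}$ has area $12\pi $, and its unit normal bundle $\mathcal{N}$ has Euler number $\pm 4$, so that $\pi _{1}(\mathcal{N})$ is finite. The map $(\pi ,f):M_{0}\rightarrow \mathcal{N}$ is a local isometry for the metric induced by $\Psi $. As $M_{0}$ is complete, this map is a covering. Consequently $M_{0}$ and $M^{3}$ are compact, and $f(M^{3})=\Psi (\mathcal{N})$.

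This case applies whenever $M^{3}$ is compact and $Z=\emptyset $. It therefore remains to prove that $M^{3}$ is compact. Suppose that it is not. Choose an open geodesic ball $O$ such that \eqref{decay} holds on $M^{3}\setminus O$; in particular $Z\subset O$. Let $E$ be the set of leaves that pass over $\partial O$, and $V^{\prime }$ the set of leaves that pass over $M^{3}\setminus O$. Then $E$ is compact. A leaf not in $E$ lies either entirely over $O$ or entirely over $M^{3}\setminus \overline{O}$. Since $\pi $ is an open map, it follows that $V\setminus V^{\prime }$ and $V^{\prime }\setminus E$ are open. Every point of $M^{3}\setminus O$ can be joined to $\partial O$ within $M^{3}\setminus O$, so every point of $V^{\prime }$ can be joined to $E$.

We claim that $V^{\prime }$ is compact. Otherwise, let $\gamma $ be the geodesic of Lemma \ref{ray}, let $x(s)$ be a horizontal lift of it, and let $t(s)$ be the length of $x|_{[0,s]}$. The lift lies over the closed set $M^{3}\setminus O$, which does not meet $Z$. If it had finite length, it would converge in $\widetilde{M}$, and $\gamma $ would converge in $V$. Hence
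\begin{equation}\label{infinite}
t(s)\rightarrow \infty \quad \text{as }s\rightarrow \ell .
\end{equation}
By Lemma \ref{quot} we have $t^{\prime }=\lambda ^{-1}\varphi ^{-1/2}$ and $a\geq 1/\lambda $. Writing $y(s)=y(\gamma (s))$, we obtain from \eqref{Khat} that
\[
\widehat{\mathcal{K}}\geq \tfrac{3}{4}(1-4\delta )(t^{\prime })^{2}+\tfrac{1}{2}(y^{\prime })^{2}.
\]
The Cauchy-Schwarz inequality then gives
\begin{equation}\label{cs}
\tfrac{3}{2}(1+\delta )t^{\prime }+\tfrac{1}{2}y^{\prime }\leq \beta \,\widehat{\mathcal{K}}^{1/2}.
\end{equation}
On the other hand $r(x(s))\leq r(x(0))+t(s)$, so \eqref{decay} yields $1/\lambda \leq C_{1}e^{3t}$ along the lift. Using $a+b\geq 1/\lambda $, and then \eqref{cs} and \eqref{hardy}, we find
\[
t^{\prime }\leq \lambda ^{-(1+\delta )/2}e^{y/2}\leq C_{2}\exp \big(\tfrac{3}{2}(1+\delta )t+\tfrac{1}{2}y\big)\leq C_{3}(\ell -s)^{-\beta /2},
\]
where the $C_{i}$ are constants. The right-hand side is integrable on $[0,\ell )$, because $\beta <2$. This contradicts \eqref{infinite} and proves the claim.

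If $Z=\emptyset $, then $V$ is the union of $V^{\prime }$ and the compact set of leaves that pass over $\overline{O}$. So $V$ is compact, and $M^{3}$ is compact by the first case. If $Z\neq \emptyset $, choose a compact subset of $\widetilde{M}$ whose projection contains $V^{\prime }$. The last statement of Lemma \ref{quot} shows that $\dist(\cdot ,Z)$ is bounded on $M^{3}\setminus O$. Since $Z\subset O$, the complete manifold $M^{3}$ is bounded, and hence compact. In both cases we have reached a contradiction.
\end{proof}

\section{Proof Of Theorems 2 And 3}

The aim of the next three lemmas is to find a map $\sigma $ with nowhere zero Wronskian such that $|\sigma |^{2}|dz|$ is complete while $\Phi _{\sigma }$ stays close to $I$. We say that a subset of $\mathbb{C}$ has \textit{finite inner diameter} if any two of its points can be joined within it by a path of uniformly bounded Euclidean length. We begin with a L\'{o}pez-Ros deformation that creates no zeros of the Wronskian.

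\begin{lemma}\label{LR}
Let $D$ be a closed disc, let $\sigma $ be holomorphic near $D$ with $W(\sigma )\neq 0$ on $D$, and let $\alpha ,\beta $ be independent linear forms on $\mathbb{C}^{2}$. Let $H,L\subset D$ be disjoint compact sets of finite inner diameter, with $0\in H$. Let $\gamma \subset D$ be a smooth arc from $H$ to $L$ which meets them only at its ends. Assume that $\mathbb{C}\setminus (H\cup \gamma \cup L)$ is connected and that $\beta (\sigma )\neq 0$ on $L$. Then, for any $\eta ,T>0$, there is a map $\widetilde{\sigma }$, holomorphic near $D$, such that

\noindent $(i)$ $W(\widetilde{\sigma })\neq 0$ and $\alpha (\widetilde{\sigma })\beta (\widetilde{\sigma })=\alpha (\sigma )\beta (\sigma )$ on $D$,

\noindent $(ii)$ $|\widetilde{\sigma }-\sigma |<\eta $ on $H$ and $|\widetilde{\sigma }|^{2}>T$ on $L$.
\end{lemma}

\begin{proof}
Put $p=\alpha (\sigma )$, $q=\beta (\sigma )$ and $W_{0}=pq^{\prime }-qp^{\prime }$. Then $W_{0}$ is a non-zero constant multiple of $W(\sigma )$. For a function $h$ set
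\[
G[h]=W_{0}\,\frac{e^{pqh}-1}{2pq}=\frac{W_{0}}{2}\sum_{j\geq 1}\frac{(pq)^{j-1}h^{j}}{j!}.
\]
When $h$ is a polynomial, let $k(z)=\int_{0}^{z}G[h]\,dz$ and define $\widetilde{\sigma }$ by $\alpha (\widetilde{\sigma })=e^{-k}p$ and $\beta (\widetilde{\sigma })=e^{k}q$. The Wronskian of this pair is $W_{0}+2pqk^{\prime }=W_{0}e^{pqh}$. So $(i)$ holds for every polynomial $h$.

Choose a continuous function $\chi $ on $H\cup \gamma \cup L$ which vanishes on $H\cup L$ and satisfies $\int_{\gamma }W_{0}\chi \,dz\neq 0$. The entire function $\mathcal{I}(\zeta )=\int_{\gamma }G[\zeta \chi ]\,dz$ has $\mathcal{I}^{\prime }(0)\neq 0$, so we can choose $\zeta $ with $\re\mathcal{I}(\zeta )$ as large as we wish. By Mergelyan's theorem, $\zeta \chi $ is a uniform limit of polynomials $h$ on $H\cup \gamma \cup L$. The corresponding functions $k$ converge uniformly to $0$ on $H$ and to $\mathcal{I}(\zeta )$ on $L$. Since $q\neq 0$ on $L$, this gives $(ii)$.
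\end{proof}

We call a pair $(\Omega ,\sigma )$ \textit{admissible} if $\Omega \ni 0$ is the interior of a real analytic Jordan curve, $\sigma $ is holomorphic near $\overline{\Omega }$, and $W(\sigma )\neq 0$ on $\overline{\Omega }$.

\begin{lemma}\label{step}
Assume that $|Q(v)|\leq |v|^{2}$ for all $v\in \mathbb{C}^{2}$. Let $(\Omega ,\sigma )$ be admissible, with $\dist_{\sigma }(0,\partial \Omega )>R\geq 0$ and $\Vert \Phi _{\sigma }\Vert <\Lambda $ on $\overline{\Omega }$. Given $0<\epsilon \leq 1/2$ and $\eta >0$, there is an admissible pair $(\widetilde{\Omega },\widetilde{\sigma })$ such that $\overline{\Omega }\subset \widetilde{\Omega }$, $|\widetilde{\sigma }-\sigma |<\eta $ on $\overline{\Omega }$, and
\[
\dist_{\widetilde{\sigma }}(0,\partial \widetilde{\Omega })>R+\epsilon ,\qquad \Vert \Phi _{\widetilde{\sigma }}\Vert <\Lambda (1+7\epsilon ^{2})\ \text{ on the closure of }\widetilde{\Omega }.
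\]
\end{lemma}

\begin{proof}
A Riemann map $\psi $ from the unit disc onto $\Omega $, with $\psi (0)=0$, extends conformally to a larger disc. Replacing $\sigma $ by $(\psi ^{\prime })^{1/2}\,\sigma \circ \psi $ preserves lengths, equation \eqref{ode} and the condition $W\neq 0$. So we may assume that $\Omega $ is the unit disc. Fix a larger concentric closed disc $D_{0}$ near which $\psi $ is injective and $\sigma $ is holomorphic, with $W(\sigma )\neq 0$ and $\Vert \Phi _{\sigma }\Vert <\Lambda $. Note that $\Lambda >\Vert I\Vert >1$. Put $\delta =\epsilon ^{2}/5$.

\smallskip \textit{Step 1: the quadratic forms.} We measure quadratic forms on $\mathbb{C}^{2}$ by their maximum modulus on the unit sphere. For $z\in D_{0}$ consider the quadratic form
\[
q_{z}(v)=\langle \mu \,\Phi _{\sigma }(z)Q(v),\Phi _{\sigma }(z)\rangle ,
\]
which satisfies $|q_{z}|\leq \Lambda ^{2}$. Choose $n\geq 2$ so large that, for $z,z^{\prime }\in D_{0}$ with $|z-z^{\prime }|\leq 20/n$,
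\begin{equation}\label{n}
|q_{z}-q_{z^{\prime }}|<\delta ,\qquad (\Lambda ^{2}+1)\,|z-z^{\prime }|\max_{D_{0}}|\sigma |^{2}<\delta .
\end{equation}
Let $z_{j}=e^{2\pi ij/n}$ for $1\leq j\leq n$. Every quadratic form on $\mathbb{C}^{2}$ is a product of two linear forms, and the linear forms that vanish at some point of the curve $\sigma (\partial \Omega )$ make up a set of measure zero. Hence there are independent linear forms $\alpha _{j},\beta _{j}$ whose product $q^{j}=\alpha _{j}\beta _{j}$ satisfies $|q^{j}-q_{z_{j}}|<\delta $ and $q^{j}(\sigma )\neq 0$ on $\partial \Omega $. In particular $|q^{j}|\leq \Lambda ^{2}+1$. Choose $0<\tau <1/n$ and $\varrho >0$ such that $D=\{|z|\leq 1+\tau \}$ lies in $D_{0}$ and, for all $j$,
\begin{equation}\label{rho}
|q^{j}(\sigma )|\geq 2\varrho (\Lambda ^{2}+1)\quad \text{on }\mathcal{A}=\{1\leq |z|\leq 1+\tau \}.
\end{equation}

\smallskip \textit{Step 2: the labyrinth.} Choose $m$ with $\varrho \,(m\tau /(2\pi )-2)>n$. On $\mathcal{A}$ we use the coordinates $|z|$ and
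\[
\theta =\arg z-\tfrac{1}{n}\sin (m|z|)\pmod{2\pi }.
\]
With $\theta _{j}=2\pi j/n$, define the following subsets of $\mathcal{A}$:
\begin{align*}
\omega _{j}&=\{|z|>1,\ \theta _{j-1}<\theta <\theta _{j}\}, \\
L_{j}&=\{|z|\geq 1+\tfrac{\tau }{2},\ \theta _{j-1}+\tfrac{1}{4n}\leq \theta \leq \theta _{j}-\tfrac{1}{4n}\}, \\
\gamma _{j}&=\{|z|\leq 1+\tfrac{\tau }{2},\ \theta =\theta _{j}-\tfrac{\pi }{n}\}.
\end{align*}
The sets $\overline{\omega }_{j}$ cover $\mathcal{A}$, and $\overline{\omega }_{j}$ lies within distance $10/n$ of $z_{j}$. The compact sets $L_{j}$, $H_{j}=D\setminus \omega _{j}$ and $\Sigma =\bigcap_{j}H_{j}$ have finite inner diameter. The complement of $H_{j}\cup \gamma _{j}\cup L_{j}$ in $\mathbb{C}$ is connected, because both components of $\omega _{j}\setminus (\gamma _{j}\cup L_{j})$ reach $\partial D$.

Fix $T>\max \{2/\tau ,4(n+m)\}$. We claim that every path from $\partial \Omega $ to $\partial D$ has length greater than $1$ with respect to any length element which is at least $\varrho |dz|$ on $\mathcal{A}$ and at least $T|dz|$ on each $L_{j}$. It suffices to consider a subpath that crosses the annulus $1+\tau /2\leq |z|\leq 1+\tau $ and stays in it.

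Suppose first that $\theta $ stays within $1/(2n)$ of some $\theta _{j}$. Then $\arg z$ changes by at least $1/n$ between any two consecutive circles on which $\sin (m|z|)=\pm 1$. The Euclidean length is therefore at least $(m\tau /(2\pi )-2)/n>1/\varrho $. Otherwise, the subpath either lies in some $L_{j}$, or has an arc in some $L_{j}$ along which $\theta $ changes by at least $1/(4n)$. Since $|\nabla \theta |\leq 1+m/n$, its Euclidean length inside $L_{j}$ then exceeds $1/T$. The claim follows.

\smallskip \textit{Step 3: the deformation.} Starting from $\sigma $, apply Lemma \ref{LR} successively for $j=1,\ldots ,n$, with the data $\alpha _{j},\beta _{j},H_{j},L_{j},\gamma _{j},T$. Call the final map $\widetilde{\sigma }$. The $j$-th deformation leaves the values of $q^{j}$ unchanged, and it is as small as we please on $\Sigma $ and on every $\overline{\omega }_{i}$ with $i\neq j$. In particular, the condition $\beta _{j}\neq 0$ on $L_{j}$ still holds when it is needed. Choosing each error small enough in terms of the preceding maps, we obtain $W(\widetilde{\sigma })\neq 0$ on $D$ and, for any prescribed $\eta ^{\prime }>0$,
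\[
|\widetilde{\sigma }-\sigma |<\eta ^{\prime }\text{ on }\Sigma ,\qquad |q^{j}(\widetilde{\sigma })-q^{j}(\sigma )|<\eta ^{\prime }\text{ on }\overline{\omega }_{j},\qquad |\widetilde{\sigma }|^{2}>T\text{ on }L_{j}.
\]
Write $\widetilde{\Phi }=\Phi _{\widetilde{\sigma }}$, and let $\widetilde{q}_{z}$ be the quadratic form defined by $\widetilde{\Phi }(z)$ as in Step 1. As $\Sigma $ has finite inner diameter, Gronwall's inequality shows that $\widetilde{\Phi }\rightarrow \Phi _{\sigma }$ uniformly on $\Sigma $ as $\eta ^{\prime }\rightarrow 0$. So we can take $\eta ^{\prime }<\min \{\eta ,\varrho \delta \}$ such that $\dist_{\widetilde{\sigma }}(0,\partial \Omega )>R$ and
\begin{equation}\label{skeleton}
\Vert \widetilde{\Phi }(z)\Vert <\Lambda ,\qquad |\widetilde{q}_{z}-q_{z}|<\delta \qquad \text{for }z\in \Sigma .
\end{equation}
From \eqref{rho} and $|q^{j}|\leq \Lambda ^{2}+1$ we get $|\widetilde{\sigma }|^{2}\geq \varrho $ on $\mathcal{A}$. Hence
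\begin{equation}\label{kept}
|q^{j}(\widetilde{\sigma })-q^{j}(\sigma )|\leq \delta |\widetilde{\sigma }|^{2}\quad \text{on }\overline{\omega }_{j},
\end{equation}
and Step 2 gives $\dist_{\widetilde{\sigma }}(0,\partial D)>R+1$.

\smallskip \textit{Step 4: the estimate.} The set
\[
\mathcal{B}=\overline{\Omega }\cup \{z\in D:\dist_{\widetilde{\sigma }}(0,z)\leq R+\epsilon \}
\]
is compact, connected and disjoint from $\partial D$. We show that $\Vert \widetilde{\Phi }\Vert <\Lambda (1+7\epsilon ^{2})$ on $\mathcal{B}$. By \eqref{skeleton}, we need only consider a point $z\in \mathcal{B}\cap \omega _{j}$. Join $0$ to $z$ in $D$ by a path of $\widetilde{\sigma }$-length less than $R+2\epsilon $, and let $p$ be its last point outside $\omega _{j}$. Then $p\in \Sigma \cap \overline{\omega }_{j}$. The remaining arc $\Gamma $ from $p$ to $z$ lies in $\overline{\omega }_{j}$ and has $\widetilde{\sigma }$-length less than $2\epsilon \leq 1$. Solving \eqref{ode} along $\Gamma $ by iterated integrals, we get
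\[
\widetilde{\Phi }(z)=\widetilde{\Phi }(p)(I+\mu X+Y),\qquad X=\int_{\Gamma }Q(\widetilde{\sigma })\,dz,
\]
where $|X|\leq 2\epsilon $ and $|Y|\leq e^{2\epsilon }-1-2\epsilon \leq 4\epsilon ^{2}$ for $|\mu |=1$. Moreover,
\[
\langle \mu \,\widetilde{\Phi }(p)X,\widetilde{\Phi }(p)\rangle =\int_{\Gamma }\widetilde{q}_{p}(\widetilde{\sigma })\,dz.
\]
By \eqref{n} and \eqref{skeleton} we have $|\widetilde{q}_{p}-q^{j}|<3\delta $. Together with \eqref{kept}, this shows that the last integral differs from $\int_{\Gamma }q^{j}(\sigma )\,dz$ by at most $4\delta $. The function $q^{j}(\sigma )$ is holomorphic on $D$, so its integral can be computed along the segment from $p$ to $z$. By \eqref{n}, that integral has modulus less than $\delta $. Therefore
\[
\Vert \widetilde{\Phi }(p)(I+\mu X)\Vert ^{2}\leq \Lambda ^{2}(1+4\epsilon ^{2})+10\delta <\Lambda ^{2}(1+3\epsilon ^{2})^{2}.
\]
Adding the contribution of $Y$, we obtain $\Vert \widetilde{\Phi }(z)\Vert <\Lambda (1+7\epsilon ^{2})$.

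Finally, let $U$ be the component of $\{|z|<1+\tau :\Vert \widetilde{\Phi }(z)\Vert <\Lambda (1+7\epsilon ^{2})\}$ that contains $\mathcal{B}$. Since $\Vert \widetilde{\Phi }\Vert ^{2}$ is subharmonic, $U$ is simply connected. Take a Riemann map from the unit disc onto $U$, and let $\widetilde{\Omega }$ be the image of a smaller concentric disc, so large that $\mathcal{B}\subset \widetilde{\Omega }$. The pair $(\widetilde{\Omega },\widetilde{\sigma })$ has all the required properties.
\end{proof}

\begin{lemma}\label{limit}
For every homogeneous quadratic map $Q$ and every $\epsilon _{0}>0$ there are a simply connected domain $\Omega \subset \mathbb{C}$ containing $0$ and a holomorphic map $\sigma :\Omega \rightarrow \mathbb{C}^{2}$ such that $W(\sigma )$ has no zeros, the length element $|\sigma |^{2}|dz|$ is complete, and the coefficients of $\Phi _{\sigma }$ satisfy $\sum_{k\geq 1}|\Phi _{k}|<\epsilon _{0}$ on $\Omega $.
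\end{lemma}

\begin{proof}
A constant factor in $Q$ can be absorbed into $\sigma $, so we may assume that $|Q(v)|\leq |v|^{2}$. Let $\Omega _{1}$ be the unit disc and $\sigma ^{1}(z)=(1,z)$. Apply Lemma \ref{step} repeatedly, with $\epsilon =1/(k+1)$ and $\eta =\eta _{k}$ at the $k$-th step. We obtain admissible pairs $(\Omega _{k},\sigma ^{k})$ with
\[
\dist_{\sigma ^{k}}(0,\partial \Omega _{k})>\tfrac{1}{2}+\cdots +\tfrac{1}{k},\qquad \Vert \Phi _{\sigma ^{k}}\Vert <\Lambda _{\infty }\ \text{ on }\overline{\Omega }_{k}.
\]
Here $\Lambda _{\infty }$ is independent of $k$, because $\prod_{k}(1+7/k^{2})$ converges.

If the $\eta _{k}$ are successively chosen small enough, then $\sigma ^{k}$ converges locally uniformly on the simply connected domain $\Omega =\bigcup_{k}\Omega _{k}$, and the limit $\sigma $ satisfies $W(\sigma )(0)\neq 0$ and $|\sigma |\geq |\sigma ^{k}|/2$ on $\overline{\Omega }_{k}$ for every $k$. By Hurwitz's theorem, $W(\sigma )$ has no zeros. A divergent path starting at $0$ meets every $\partial \Omega _{k}$, so it has infinite $\sigma $-length. Also $\Vert \Phi _{\sigma }\Vert \leq \Lambda _{\infty }$, and hence $|\Phi _{k}|\leq \Lambda _{\infty }$ for all $k$. Replacing $\sigma $ by $\sqrt{\rho }\,\sigma $ multiplies $\Phi _{k}$ by $\rho ^{k}$, so a sufficiently small constant $\rho >0$ gives the last assertion.
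\end{proof}

\begin{proof}[Proof of Theorems 2 and 3]
We treat the two ambient spaces together. Let $c=1$ for $\mathbb{S}^{4}\subset \mathbb{R}^{5}$, and $c=0$ for $\mathbb{R}^{4}=\{x_{5}=1\}\subset \mathbb{R}^{5}$. Let $G\subset GL(5,\mathbb{R})$ be the group of orientation preserving isometries of the ambient space. The first four columns of an element of $G$ form an orthonormal frame at the point given by the fifth column. With respect to the splitting $\mathbb{R}^{5}=\mathbb{R}^{3}\oplus \mathbb{R}^{2}$, the Lie algebra $\mathfrak{g}$ of $G$ consists of the matrices
\[
\begin{pmatrix}
\Theta  & U \\
-D_{c}U^{T} & \omega E_{c}
\end{pmatrix},
\qquad \text{where }\ D_{c}=\begin{pmatrix}1&0\\0&c\end{pmatrix},\quad E_{c}=\begin{pmatrix}0&1\\-c&0\end{pmatrix},
\]
$\Theta \in \mathfrak{so}(3)$, $\omega \in \mathbb{R}$ and $U$ is a $3\times 2$ matrix. We write $\mathfrak{g}^{\mathbb{C}}$ and $G^{\mathbb{C}}$ for the complexifications, put $J=\diag(1,1,1,-1,-1)$, and denote the standard complex bilinear product by a dot.

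Fix $\kappa \in (0,1)$ and define
\begin{gather*}
w=(1,i\kappa )^{T},\qquad \nu (\sigma )=\big(\sigma _{1}^{2}-\sigma _{2}^{2},\ i(\sigma _{1}^{2}+\sigma _{2}^{2}),\ 2\sigma _{1}\sigma _{2}\big)^{T}, \\
Q(\sigma )=\begin{pmatrix}
0 & \nu w^{T} \\
-D_{c}w\nu ^{T} & 0
\end{pmatrix}\in \mathfrak{g}^{\mathbb{C}}.
\end{gather*}
Let $\Omega $ and $\sigma $ be given by Lemma \ref{limit}, with $\epsilon _{0}$ small. Write $\Phi =\Phi _{\sigma }$ and $W=W(\sigma )$. A direct computation gives
\begin{equation}\label{nu}
\nu \cdot \nu =\nu \cdot \nu ^{\prime }=0,\qquad \nu ^{\prime }\cdot \nu ^{\prime }=4W^{2},\qquad |\nu |=\sqrt{2}\,|\sigma |^{2}.
\end{equation}

\smallskip \textit{The factorization.} Following \cite{DPW}, we split off a real factor of $\Phi $. We work in the Banach algebra of loops $X=\sum_{k\in \mathbb{Z}}X_{k}\mu ^{k}$ with finite norm $\sum_{k}|X_{k}|$. Let $\mathfrak{L}$ be the closed Lie subalgebra of those $\mathfrak{g}^{\mathbb{C}}$-valued loops that satisfy $X(-\mu )=JX(\mu )J$. As a real Banach space, $\mathfrak{L}$ is the direct sum of
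\[
\mathfrak{L}_{\mathbb{R}}=\{X\in \mathfrak{L}:X_{-k}=\overline{X}_{k}\text{ for all }k\}
\]
and
\[
\mathfrak{L}_{-}=\{X\in \mathfrak{L}:\overline{X}_{0}=-X_{0},\ X_{k}=0\text{ for }k>0\}.
\]
By the inverse function theorem, the map $(X,Y)\mapsto \log (e^{X}e^{Y})$ is a diffeomorphism between neighborhoods of zero in $\mathfrak{L}_{\mathbb{R}}\times \mathfrak{L}_{-}$ and in $\mathfrak{L}$. By \eqref{ode}, the loop $\Phi (z)$ takes values in $G^{\mathbb{C}}$, and changing $\mu $ to $-\mu $ conjugates it by $J$. So, if $\epsilon _{0}$ is small, then $\log \Phi (z)$ is a small element of $\mathfrak{L}$ for every $z\in \Omega $. We obtain
\[
\Phi =FB,\qquad F=e^{X},\quad B=e^{Y},
\]
with smooth maps $X:\Omega \rightarrow \mathfrak{L}_{\mathbb{R}}$ and $Y:\Omega \rightarrow \mathfrak{L}_{-}$ which are $O(\epsilon _{0})$ uniformly on $\Omega $.

The loop $F$ takes values in $G$. The other factor has the form $B=(I+C\mu ^{-1}+\cdots )B_{0}$. Here $B_{0}=\diag(B_{1},B_{2})\in G^{\mathbb{C}}$ with $B_{1}\in SO(3,\mathbb{C})$, and $C\in \mathfrak{g}^{\mathbb{C}}$ has zero diagonal blocks. Put
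\[
\eta =B_{1}\nu ,\qquad \zeta ^{T}=w^{T}B_{2}^{-1},\qquad Q_{0}=B_{0}Q(\sigma )B_{0}^{-1}=\begin{pmatrix}
0 & \eta \zeta ^{T} \\
-D_{c}\zeta \eta ^{T} & 0
\end{pmatrix}.
\]
Then $\eta \cdot \eta =0$ and $\zeta =w+O(\epsilon _{0})$. For small $\epsilon _{0}$ we have, everywhere on $\Omega $,
\begin{equation}\label{lower}
|\eta |\geq |\sigma |^{2},\qquad |\zeta \cdot e|\geq \tfrac{\kappa }{2}|e|\quad \text{for all }e\in \mathbb{R}^{2}.
\end{equation}

The form $F^{-1}dF=\mu BQ(\sigma )B^{-1}dz-dB\,B^{-1}$ contains no power of $\mu $ above the first, and it is real for $|\mu |=1$. Hence
\[
F^{-1}dF=\mu \,Q_{0}\,dz+\diag(\Theta ,\omega E_{c})+\mu ^{-1}\overline{Q}_{0}\,d\overline{z},
\]
where $\Theta $ and $\omega $ are real $1$-forms determined by
\[
\diag(\Theta ,\omega E_{c})=[C,Q_{0}]\,dz-dB_{0}\,B_{0}^{-1}.
\]
Let $C_{1}$ be the upper right block of $C$. The upper left block of $[C,Q_{0}]$ is then $-C_{1}D_{c}\zeta \eta ^{T}+\eta \zeta ^{T}D_{c}C_{1}^{T}$, and it maps $\eta $ to a multiple of $\eta $. Consequently
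\begin{equation}\label{Deta}
d\eta +\Theta \eta \equiv B_{1}\nu ^{\prime }\,dz\pmod{\eta }.
\end{equation}

The vectors $\re\eta $ and $\im\eta $ are orthogonal and have the same positive length. Let $N:\Omega \rightarrow \mathbb{R}^{3}$ be a smooth unit vector field orthogonal to both. The bilinear orthogonal complement of $\eta $ in $\mathbb{C}^{3}$ is spanned by $\eta $ and $N$. By \eqref{nu}, it contains $B_{1}\nu ^{\prime }$, and $(N\cdot B_{1}\nu ^{\prime })^{2}=4W^{2}$. Choose the sign of $N$ so that $N\cdot B_{1}\nu ^{\prime }=2W$. Differentiating $\eta \cdot N=0$ and using \eqref{Deta}, we obtain
\begin{equation}\label{DN}
\eta \cdot (dN+\Theta N)=-2W\,dz.
\end{equation}

\smallskip \textit{The hypersurface.} Set $\mu =1$ and write $F=(P,R)$, where $P$ consists of the first three columns. With $U=2\re(\eta \zeta ^{T}dz)$ we have
\begin{equation}\label{frame}
dP=P\Theta -RD_{c}U^{T},\qquad dR=PU+\omega RE_{c}.
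\end{equation}
If $c=1$, let $e(t)=(\sin t,\cos t)^{T}$ for $t\in \mathbb{R}/2\pi \mathbb{Z}$. If $c=0$, let $e(t)=(t,1)^{T}$ for $t\in \mathbb{R}$. In both cases $e^{\prime }=E_{c}e$ and $|e|\geq 1$. Define
\[
f(z,t)=R(z)e(t),\qquad \xi (z)=P(z)N(z).
\]
Since $U^{T}N=0$, equations \eqref{frame} give
\[
df=2P\re\big((\zeta \cdot e)\,\eta \,dz\big)+(dt+\omega )\,Re^{\prime },\qquad d\xi =P(dN+\Theta N).
\]
The columns of $P$ and the vector $Re^{\prime }$ form an orthonormal frame of the ambient space at $f$. So $\xi $ is a unit normal field along $f$. In view of \eqref{DN}, the fundamental forms of $f$ are
\begin{equation}\label{forms}
\mathrm{I}=2|\eta |^{2}|\zeta \cdot e|^{2}|dz|^{2}+(dt+\omega )^{2},\qquad \mathrm{II}=4\re\big((\zeta \cdot e)\,W\,dz^{2}\big).
\end{equation}
By \eqref{lower}, $f$ is an immersion. By \eqref{forms}, its principal curvatures are $\lambda ,0,-\lambda $, where
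\begin{equation}\label{lambda}
\lambda =\frac{2|W|}{|\eta |^{2}\,|\zeta \cdot e|}>0,
\end{equation}
and the kernel of its shape operator is spanned by $\partial /\partial t$. Thus $f$ is minimal, with zero Gauss-Kronecker curvature and $S>0$.

To see that $f$ is complete, consider a path of finite length. By \eqref{lower} and \eqref{forms}, its projection to $\Omega $ has finite $\sigma $-length. By Lemma \ref{limit}, the projection stays in a compact subset of $\Omega $, and so it has finite Euclidean length. Hence $\int |\omega |$ is finite along the path. Since $\int |dt+\omega |$ is finite too, $t$ has bounded variation, and the path is not divergent.

Let $c=1$. We have $M^{3}=\Omega \times \mathbb{S}^{1}$, and the leaves are the circles $\{z\}\times \mathbb{S}^{1}$. By Lemma \ref{quot}, the map $g=\xi :\Omega \rightarrow \mathbb{S}^{4}$ is a minimal immersion with $b>0$, and $f$ is its polar map. The same lemma and \eqref{lambda} give
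\[
\frac{b}{a}=\frac{\min_{t}|\zeta \cdot e(t)|}{\max_{t}|\zeta \cdot e(t)|}=\kappa +O(\epsilon _{0}),
\]
because $|w\cdot e(t)|^{2}=\sin ^{2}t+\kappa ^{2}\cos ^{2}t$. Also $f(z,t)=(0,0,0,\sin t,\cos t)+O(\epsilon _{0})$. Both estimates are uniform on $\Omega $, so Theorem 2 follows on taking $\epsilon _{0}$ small.

Let $c=0$. Now $M^{3}=\Omega \times \mathbb{R}$ is diffeomorphic to $\mathbb{R}^{3}$. On an open piece of a cylinder with $S>0$, the kernel of the shape operator has a constant direction in $\mathbb{R}^{4}$. For $f$, this direction is the fourth column $F_{4}$ of $F$. By \eqref{frame} and \eqref{lower}, the differential $dF_{4}=2P\re(\zeta _{1}\eta \,dz)$ has rank two everywhere. This proves Theorem 3.
\end{proof}

\noindent \textbf{Remark.} On every complete minimal hypersurface of $\mathbb{S}^{4}$ with zero Gauss-Kronecker curvature and $S>0$ whose Gauss image is not superminimal, and in particular on the examples of Theorem 2, the function $S$ oscillates strongly. Indeed, $\sup S=\infty $ by \cite{HSV1}, whereas $\liminf_{r\rightarrow \infty }e^{6r}S=0$ by Theorem 1.

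\medskip

We have not tried to optimize the constant $6$ in \eqref{decay}, and the construction above gives no lower bound for $S$ in terms of $r$. This leaves the following question: \textit{Is there a complete non-compact minimal hypersurface of $\mathbb{S}^{4}$ with zero Gauss-Kronecker curvature such that $S\geq C_{0}e^{-kr}$ for some positive constants $C_{0}$ and $k$?}

\end{document}
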